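\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Hudson's problem for spin systems}

\noindent{\bf Abstract:} This paper proves that no pure state of a spin system has a nonnegative Wigner function on the 2-sphere, as conjectured by Davis, Hennigar, Mann and Ghose. The result is first established for every irreducible representation, of dimension at least two, of every compact connected Lie group, and for every Stratonovich-Weyl correspondence on any homogeneous phase space. It is then made explicit for spin systems by means of the characteristic numbers of a symbol correspondence: the negative volume of a pure spin-$j$ state is at least $e^{-4j}/4$. Finally, the negative volume of a coherent state is shown to be $4^{-j}$, up to powers of $j$. Consequently, the least negativity of a pure state and the least impurity of a Wigner-positive state are both $e^{-\Theta(j)}$.

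\section*{Preface}

This paper is meant for readers who describe finite-dimensional quantum systems by functions on a phase space, and who have asked whether such a function can be a true probability density when the state is pure. We show that it cannot, if the symmetry group is compact and connected and the description is isometric.

We assume basic representation theory and complex analysis in one variable. The complete proof of the conjecture occupies Sections \ref{sec:groups}, \ref{sec:symbols} and \ref{sec:sign}, which can be read on their own. The remaining sections measure by how much positivity fails.

\section{Introduction}

The distribution introduced by Wigner in 1932 \cite{Wig} need not be nonnegative, and four decades passed before the pure states for which it is nonnegative were identified. For a particle on the line, Hudson \cite{Hud} proved that these are exactly the Gaussian states, and Soto and Claverie \cite{SC} extended his theorem to several degrees of freedom. Later, Gross \cite{Gross} found the counterpart for the finite Heisenberg groups in odd dimension, where stabilizer states take the place of Gaussians. In each case there is a distinguished family of pure states with a probabilistic description, which is relevant for classical simulation \cite{ME}. Departure from it is commonly measured by the negative volume of the Wigner function \cite{KZ}.

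For spin, the phase space is the 2-sphere. Its Wigner function goes back to Stratonovich \cite{Strat} and was developed by Agarwal \cite{Ag} and by V\'arilly and Gracia-Bond\'{\i}a \cite{VG}, alongside the covariant and contravariant symbols of Berezin \cite{Ber}. Extensions to other groups followed \cite{FGV,BM}. Rios and Straume \cite{RS} then classified all equivariant symbol correspondences of a spin-$j$ system by $2j$ real characteristic numbers. In their description, passing to the dual correspondence inverts these numbers, the Wigner functions come from the self-dual correspondences, and any symbol is obtained from Berezin's by rescaling its spherical harmonics. They applied this idea to twisted products and the classical limit. We shall apply it to the sign of the symbols.

Hudson's problem on the sphere was taken up by Davis, Kumari, Mann and Ghose \cite{DKMG}, who computed the negative volume of several families of states. Davis, Hennigar, Mann and Ghose \cite{DHMG} proved that the Wigner function of a \emph{coherent} state takes negative values for every $j$. Supported by numerical work at low spin, they proposed that the same holds for \emph{every} pure state, and that coherent states are the least negative. The first of these conjectures was recently singled out by Kam \cite{Kam}, in a study of the hyperboloid, as the missing case among the phase spaces of constant curvature. As far as we know, it has remained open for general $j$, and no lower bound on the negative volume valid for all pure states and all $j$ has been available.

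Hudson's own argument does not carry over, because it tests a state against coherent states and needs their Wigner functions to be positive. Moreover, as we shall see, the negativity to be detected can be exponentially small in $j$. Our starting point is instead the observation in \cite{DHMG} that two orthogonal states cannot both have nonnegative Wigner functions, which was applied there to antipodal coherent states. We combine it with a theorem of Gichev \cite{Gi}, by which every state is orthogonal to one of its own rotated copies. The quantitative results come from the characteristic numbers. The paper is arranged in the following way.

In Section 2 we recall Gichev's theorem, with its proof, and the facts on symbol correspondences that will be needed.

In Section 3 we prove the conjecture, for all compact connected Lie groups (Corollary \ref{cor:hudson}). It follows from a more general statement on dual pairs of correspondences. We also bound the negativity from below by an exponential in the highest weight (Theorem \ref{thm:general}).

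In Section 4 we return to spin systems and obtain the explicit bound $e^{-4j}/4$, with an improvement for half-integral $j$ (Theorem \ref{thm:spin}).

In Section 5 we determine the exponential rate of the negativity of coherent states (Theorem \ref{thm:coherent}). This shows that the lower bounds have the right form, and it tells how close to pure a Wigner-positive state can be.

In Section 6 we comment on what is left open, and three longer proofs are collected in the Appendix.

\section{Preliminaries}

This section fixes the notation and reviews known results. Throughout, $G$ is a compact connected Lie group and $\pi$ is an irreducible unitary representation of $G$ on a Hilbert space $\mathcal H$ of dimension $d\geq 2$. Inner products are conjugate linear in the first variable, and all invariant measures have total mass $1$.

\subsection{On compact Lie groups and their matrix coefficients}\label{sec:groups}

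The following result is due to Gichev \cite{Gi}, and answers a question raised in \cite{GHV}. We include its short proof.

\begin{lemma}[\cite{Gi}]\label{lem:gichev}
For any $\psi,\phi\in\mathcal H$ there is $g\in G$ with $\langle\psi,\pi(g)\phi\rangle=0$.
\end{lemma}

\begin{proof}
The group $G$ is the product of its center, which acts by scalars, and its commutator subgroup, which is connected and semisimple. Thus $\pi$ stays irreducible on the latter, whose universal cover is compact. We may therefore assume that $G$ is simply connected.

Let $f(g)=\langle\psi,\pi(g)\phi\rangle$ and let $\Delta$ be the Laplacian of a bi-invariant metric. The Casimir operator acts on $\mathcal H$ as a real scalar, so $\Delta f=-\kappa f$ with $\kappa$ real. Suppose that $f$ has no zero. Then $f=re^{i\alpha}$, with $r>0$ and $\alpha$ smooth real functions on $G$, and
\[
\operatorname{div}(r^2\nabla\alpha)=\Im(\bar f\,\Delta f)=0 .
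\]
Multiplying by $\alpha$ and integrating gives $\int_G r^2|\nabla\alpha|^2=0$. Hence $\alpha$ is constant and $|\int_G f|=\int_G r>0$. But $\int_G\pi(g)\,dg=0$, because $\pi$ is irreducible and nontrivial.
\end{proof}

\subsection{On symbol correspondences and their duals}\label{sec:symbols}

Let $X=G/H$, for a closed subgroup $H$, with base point $x_0$. The group acts on operators by $P^g=\pi(g)P\pi(g)^{-1}$ and on functions by $f^g(x)=f(g^{-1}x)$. The next definition is that of \cite[Chapter 6]{RS}, with the sphere replaced by $X$.

\begin{definition}\label{def:symbol}
A \emph{symbol correspondence} is an injective linear map $P\mapsto W_P$, from the operators on $\mathcal H$ to the smooth functions on $X$, such that
\[
W_{P^g}=(W_P)^g,\qquad W_{P^*}=\overline{W_P},\qquad \int_X W_P\,dx=\frac{\tr P}{d}.
\]
It is a \emph{Stratonovich-Weyl correspondence} if, in addition,
\[
\int_X\overline{W_P}\,W_Q\,dx=\frac{\tr(P^*Q)}{d}.
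\]
\end{definition}

There is an operator $K$ with $W_P(x_0)=\tr(PK)$ for all $P$. By equivariance,
\begin{equation}\label{eq:kernel}
W_P(gx_0)=\tr(PK^g).
\end{equation}
In particular, every symbol lifts to a real-analytic function on $G$.

By injectivity, there is a positive definite linear map $\mathcal A$ on the space of operators such that $d\int_X\overline{W_P}\,W_Q\,dx=\tr(P^*\mathcal A(Q))$. It commutes with the action of $G$ and with taking adjoints. It also fixes the identity operator, whose symbol is the constant $1$. Therefore $\widetilde W=W\circ\mathcal A^{-1}$ is again a symbol correspondence, called the \emph{dual} of $W$, and
\begin{equation}\label{eq:duality}
\int_X W_P\,\widetilde W_Q\,dx=\frac{\tr(PQ)}{d}.
\end{equation}
The Stratonovich-Weyl correspondences are those with $\widetilde W=W$. Note that $W\circ\mathcal A^{-1/2}$ is always one of them, so they exist whenever $X$ carries any symbol correspondence.

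A \emph{state} is an operator $\rho\geq0$ of trace $1$. For a unit vector $\psi$, we write $W_\psi$ for the symbol of the projection onto $\mathbb C\psi$, which is a \emph{pure} state. For a real function $f$, let $f_\pm=\max(\pm f,0)$.

\begin{definition}\label{def:neg}
The \emph{negativity}, or negative volume, of a state $\rho$ with respect to $W$ is
\[
\delta_W(\rho)=d\int_X (W_\rho)_-\,dx=\frac12\Big(d\int_X|W_\rho|\,dx-1\Big).
\]
\end{definition}

This is the normalization used in \cite{DHMG}.

\subsection{On spin-$j$ systems and their characteristic numbers}\label{sec:spin}

A spin-$j$ system is the case $G=SU(2)$, $X=S^2$, $d=n+1$, where $n=2j\geq1$. Let $e_0,\dots,e_n$ be the standard basis, $e_k$ having weight $j-k$. The \emph{coherent state} at the point $x$ of colatitude $\vartheta$ and longitude $\varphi$ is given by the unit vector
\begin{equation}\label{eq:coherent}
\Omega_x=\sum_{k=0}^n\binom nk^{1/2}\cos^{n-k}(\vartheta/2)\,\sin^k(\vartheta/2)\,e^{ik\varphi}\,e_k ,
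\end{equation}
and the \emph{Berezin symbol} of $P$ is $B_P(x)=\langle\Omega_x,P\Omega_x\rangle$. Write $f_l$ for the component of $f$ in the spherical harmonics of degree $l$, and set
\begin{equation}\label{eq:b}
b_l=\left(\frac{n!\,(n+1)!}{(n-l)!\,(n+l+1)!}\right)^{1/2},\qquad 0\leq l\leq n .
\end{equation}

\begin{theorem}[{\cite[Chapter 6]{RS}}]\label{thm:RS}
The symbol correspondences of a spin-$j$ system are exactly the maps
\begin{equation}\label{eq:char}
W_P=\sum_{l=0}^n\frac{c_l}{b_l}\,(B_P)_l ,
\end{equation}
where $c_0=1$ and $c_1,\dots,c_n$ are nonzero real numbers, the \emph{characteristic numbers} of $W$. The dual correspondence has characteristic numbers $1/c_l$, and $W$ is of Stratonovich-Weyl type if and only if $c_l=\pm1$ for all $l$.
\end{theorem}

The choice $c_l\equiv1$ is the \emph{standard} Stratonovich-Weyl correspondence, and its symbols are the spin Wigner functions of \cite{DKMG,DHMG}.

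We shall use two elementary estimates. First, $b_n^{-2}=\binom{2n+1}{n}=\frac12\binom{2n+2}{n+1}$, so the inequalities $4^m/(2\sqrt m)\leq\binom{2m}{m}\leq4^m/2$ give
\begin{equation}\label{eq:bn}
2^{-n}\leq b_n\leq(n+1)^{1/4}\,2^{-n}.
\end{equation}
Second, if $f$ is a polynomial of degree at most $m$ on $S^2$, the addition theorem for spherical harmonics gives $\|f\|_\infty\leq(m+1)\|f\|_2$. Since $\|f\|_2^2\leq\|f\|_\infty\|f\|_1$, we have both
\begin{equation}\label{eq:nik}
\|f\|_\infty\leq(m+1)\|f\|_2\qquad\text{and}\qquad\|f\|_\infty\leq(m+1)^2\|f\|_1 .
\end{equation}

\section{The sign of pure-state symbols}

In this section $G$, $\pi$ and $X$ are arbitrary. We first show that negative values must occur, and then estimate their volume.

\subsection{Nonexistence of nonnegative pure-state symbols}\label{sec:sign}

Let $W$ be a symbol correspondence and let $\psi,\phi$ be unit vectors. Choose $g$ as in Lemma \ref{lem:gichev}. By equivariance and (\ref{eq:duality}),
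\begin{equation}\label{eq:orth}
\int_X W_\psi\,(\widetilde W_\phi)^g\,dx=\frac{|\langle\psi,\pi(g)\phi\rangle|^2}{d}=0 .
\end{equation}
Each factor in the integrand is real, has mean $1/d$, and lifts to a real-analytic function on the connected manifold $G$. Hence each factor vanishes only on a null set, and so does their product. If both factors were nonnegative, the integral would be positive. We have thus proved:

\begin{theorem}\label{thm:dual}
For every symbol correspondence $W$ and all unit vectors $\psi,\phi\in\mathcal H$, at least one of the functions $W_\psi$ and $\widetilde W_\phi$ takes negative values.
\end{theorem}

Taking $\widetilde W=W$ and $\phi=\psi$, we obtain our first main result.

\begin{corollary}\label{cor:hudson}
Let $G$ be a compact connected Lie group, acting irreducibly on a Hilbert space of dimension at least two. For every Stratonovich-Weyl correspondence, on any homogeneous space of $G$, the symbol of every pure state takes negative values. In particular, for $j\geq1/2$ no pure spin-$j$ state has a nonnegative Wigner function.
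\end{corollary}

\begin{example}
The corollary covers all $2^n$ Stratonovich-Weyl correspondences of a spin-$j$ system. It also covers Wigner functions for $SU(N)$ on projective spaces and flag manifolds, and Wigner functions of several spins on a product of spheres, whether or not the state is entangled.
\end{example}

\begin{remark}
Spekkens \cite{Spek} and Ferrie and Emerson \cite{FE} showed that, in a quasi-probability representation, \emph{some} state or \emph{some} measurement must be represented negatively. Under a compact connected symmetry group, Theorem \ref{thm:dual} says much more: a single pure state with a nonnegative symbol forces the dual symbols of \emph{all} pure states to take negative values.
\end{remark}

\begin{remark}
No hypothesis of Corollary \ref{cor:hudson} can be dropped. Gaussian states show that compactness is needed, and stabilizer states that connectedness is needed. The Berezin symbol shows that the isometry condition is needed, and the maximally mixed state that purity is needed.
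\end{remark}

\subsection{A general lower bound for the negativity}

The qualitative use of analyticity will now be replaced by a bound on geometric means.

\begin{lemma}\label{lem:mean}
If $u,v$ are real continuous functions on $X$ with $\int uv=0$, then
\[
\exp\Big(\int\log|u|+\int\log|v|\Big)\;\leq\;\int|uv|\;\leq\;2\|v\|_\infty\int u_-+2\|u\|_\infty\int v_- .
\]
\end{lemma}

\begin{proof}
The first inequality follows from the concavity of the logarithm. For the second, $\int|uv|=2\int(uv)_-$ and $(uv)_-=u_-v_++u_+v_-$.
\end{proof}

Fix an invariant inner product on the Lie algebra of $G$, and let $|\lambda|$ be the norm of the highest weight of $\pi$.

\begin{proposition}\label{prop:geo}
There is a constant $C_G$, depending only on $G$ and this inner product, such that for every symbol correspondence and every state $\rho$,
\[
\exp\int_X\log|W_\rho|\,dx\;\geq\;e^{-C_G|\lambda|}\,\|W_\rho\|_\infty .
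\]
\end{proposition}

The proof is given in Appendix \ref{app:geo}. Now apply Lemma \ref{lem:mean} to the two factors $u=W_\psi$ and $v=(\widetilde W_\phi)^g$ in (\ref{eq:orth}), and divide by $2\|u\|_\infty\|v\|_\infty$. This gives
\[
\frac12\,e^{-2C_G|\lambda|}\leq\frac{\int u_-}{\|u\|_\infty}+\frac{\int v_-}{\|v\|_\infty}.
\]
Both sup-norms are at least the mean value $1/d$. Thus we arrive at:

\begin{theorem}\label{thm:general}
For every symbol correspondence $W$ and all unit vectors $\psi,\phi$,
\[
\delta_W(\psi)+\delta_{\widetilde W}(\phi)\geq\tfrac12\,e^{-2C_G|\lambda|}.
\]
If $W$ is a Stratonovich-Weyl correspondence, then $\delta_W(\psi)\geq\frac14\,e^{-2C_G|\lambda|}$.
\end{theorem}

\section{Explicit bounds for a spin-$j$ system}

On the sphere, the geometric mean of a pure-state symbol can be estimated explicitly. Only the last characteristic number enters the estimate, and it is detected by restricting the symbol to great circles.

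\subsection{Symbols restricted to great circles}

For $a\in S^2$, let $C_a$ be the great circle orthogonal to $a$, parametrized by arc length $\varphi$.

\begin{lemma}\label{lem:top}
Let $W$ have characteristic numbers $c_l$ and let $\psi$ be a unit vector. The restriction of $W_\psi$ to $C_a$ is a trigonometric polynomial of degree at most $n$, whose coefficient of $e^{in\varphi}$ has modulus
\begin{equation}\label{eq:gamma}
\gamma(a)=\frac{|c_n|}{2^nb_n}\sqrt{B_\psi(a)\,B_\psi(-a)}\, .
\end{equation}
\end{lemma}

\begin{proof}
By equivariance we may take $a$ to be the north pole. Write $\psi=\sum\psi_ke_k$, so that $B_\psi(a)=|\psi_0|^2$ and $B_\psi(-a)=|\psi_n|^2$. By (\ref{eq:coherent}), on the equator
\[
B_\psi=2^{-n}\Big|\sum_{k=0}^n\binom nk^{1/2}\psi_k\,e^{-ik\varphi}\Big|^2 ,
\]
and the coefficient of $e^{in\varphi}$ is $2^{-n}\psi_0\bar\psi_n$. A spherical harmonic of degree $l$ restricts to a trigonometric polynomial of degree at most $l$. So this coefficient comes from $(B_\psi)_n$ alone, and (\ref{eq:char}) multiplies it by $c_n/b_n$.
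\end{proof}

The next lemma uses Majorana's factorization of a spin state \cite{Maj}.

\begin{lemma}\label{lem:majorana}
For every unit vector $\psi$, \ $\int_{S^2}\log B_\psi\,dx\geq-n$.
\end{lemma}

\begin{proof}
By (\ref{eq:coherent}), $\langle\Omega_x,\psi\rangle$ is a binary form of degree $n$ in $\cos(\vartheta/2)$ and $\sin(\vartheta/2)e^{-i\varphi}$. Splitting it into linear factors, we find $A>0$ and $p_1,\dots,p_n\in S^2$ with
\[
B_\psi(x)=A\prod_{i=1}^n\frac{1-x\cdot p_i}{2}.
\]
Each factor of the product is uniformly distributed on $[0,1]$, so $\int\log B_\psi=\log A-n$. By H\"older's inequality, $\frac1{n+1}=\int B_\psi\leq\frac A{n+1}$. Hence $A\geq1$.
\end{proof}

By Jensen's formula, the mean of $\log|W_\psi|$ over $C_a$ is at least $\log\gamma(a)$. Averaging the mean over $C_a$ with respect to $a$ gives the mean over $S^2$. Together with the two lemmas, this yields:

\begin{proposition}\label{prop:geospin}
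For every symbol correspondence of a spin-$j$ system and every unit vector $\psi$,
\[
\exp\int_{S^2}\log|W_\psi|\,dx\;\geq\;\frac{|c_n|}{2^nb_n}\,e^{-n}.
\]
\end{proposition}

\subsection{Lower bounds for all pure states}

\begin{theorem}\label{thm:spin}
For every Stratonovich-Weyl correspondence of a spin-$j$ system and every unit vector $\psi$,
\begin{equation}\label{eq:lower}
\delta_W(\psi)\geq\tfrac14\,e^{-4j}.
\end{equation}
If $j$ is half-integral, then moreover
\begin{equation}\label{eq:lowerodd}
\delta_W(\psi)\geq\frac{16^{-j}}{4\sqrt{2j+1}}.
\end{equation}
\end{theorem}

\begin{proof}
Put $u=W_\psi$. The isometry condition gives $\|u\|_2^2=1/(n+1)$, so $\|u\|_\infty\leq\sqrt{n+1}$ by (\ref{eq:nik}). If $v$ is the composition of $u$ with an isometry of the sphere and $\int uv=0$, then Lemma \ref{lem:mean} gives
\begin{equation}\label{eq:key}
\int|uv|\leq4\|u\|_\infty\int u_-\leq\frac{4\,\delta_W(\psi)}{\sqrt{n+1}}.
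\end{equation}
By (\ref{eq:orth}), we can take $v=u^g$ for a suitable $g$. Since $|c_n|=1$, Lemma \ref{lem:mean}, Proposition \ref{prop:geospin} and (\ref{eq:bn}) give
\[
\int|uv|\geq\frac{e^{-2n}}{4^nb_n^2}\geq\frac{e^{-2n}}{\sqrt{n+1}} .
\]
This proves (\ref{eq:lower}).

Now let $n$ be odd, and consider the time-reversed vector $\psi'=\sum_k(-1)^k\bar\psi_k\,e_{n-k}$. It is orthogonal to $\psi$, because the terms $k$ and $n-k$ of the inner product cancel (Kramers' degeneracy). The map $\psi\mapsto\psi'$ is antiunitary and, by (\ref{eq:coherent}), sends $\Omega_x$ to a multiple of $\Omega_{-x}$. Hence $B_{\psi'}(x)=B_\psi(-x)$, and (\ref{eq:char}) gives $W_{\psi'}(x)=W_\psi(-x)$. We can therefore take $v(x)=u(-x)$ in (\ref{eq:key}).

On $C_a$, the coefficient of $e^{2in\varphi}$ in $uv$ has modulus $\gamma(a)^2$. So the mean of $|uv|$ over $C_a$ is at least $\gamma(a)^2$, and
\[
\int|uv|\geq\frac1{4^nb_n^2}\int_{S^2}B_\psi B_{\psi'}\,da .
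\]
For a binary form $f$ of degree $m$, let $[f]^2$ be $m+1$ times the mean of $|f|^2$ over the unit sphere of $\mathbb C^2$. Bombieri's inequality \cite{BBEM} states that $[f_1f_2]^2\geq\binom{2n}{n}^{-1}[f_1]^2[f_2]^2$ for forms of degree $n$. The forms $\langle\Omega_x,\psi\rangle$ and $\langle\Omega_x,\psi'\rangle$ have norm $1$, so
\[
\int_{S^2}B_\psi B_{\psi'}\,da\geq\frac{(n!)^2}{(2n+1)!}=\frac{b_n^2}{n+1}.
\]
Thus $\int|uv|\geq4^{-n}/(n+1)$, and (\ref{eq:lowerodd}) follows from (\ref{eq:key}).
\end{proof}

\begin{example}
For $j=1/2$, every pure state has standard symbol $(1+\sqrt3\cos\vartheta)/2$ about its own axis, with negativity $1/\sqrt3-1/2\approx0.077$. The bound (\ref{eq:lowerodd}) is approximately $0.044$.
\end{example}

\section{Asymptotic analysis of the negativity}

We now show that the exponential decay in the preceding bounds cannot be avoided. In this section $W$ is the standard Stratonovich-Weyl correspondence and $\delta=\delta_W$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

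\subsection{High-$j$ asymptotics for coherent states}

Let $\Omega=e_0$, let $z=\cos\vartheta$, and let $P_l$ be the Legendre polynomials. The Berezin symbol of $\Omega$ has the expansion (cf.\ \cite[Section 7.2]{RS})
\[
B_\Omega=\Big(\frac{1+z}2\Big)^n=\frac1{n+1}\sum_{l=0}^n(2l+1)\,b_l^2\,P_l(z).
\]
By (\ref{eq:char}), the function $w=(n+1)W_\Omega$ is therefore
\begin{equation}\label{eq:w}
w(z)=\sum_{l=0}^n(2l+1)\,b_l\,P_l(z).
\end{equation}
The following two estimates are proved in Appendices \ref{app:upper} and \ref{app:pole}.

\begin{proposition}\label{prop:upper}
For all $n\geq1$ and $z\in[-1,1]$, \ $w(z)\geq-Cn^4\,2^{-n}$.
\end{proposition}

\begin{proposition}\label{prop:pole}
For all $n\geq1$, \ $(-1)^n\,w(-1)\geq\dfrac{2\,b_n}{\pi e\sqrt{n+1}}$.
\end{proposition}

\begin{theorem}\label{thm:coherent}
The negativity of a spin-$j$ coherent state satisfies
\[
c\,j^{-5/2}\,4^{-j}\leq\delta(\Omega)\leq C\,j^4\,4^{-j}.
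\]
\end{theorem}

\begin{proof}
Since $\delta(\Omega)=\int w_-\,dx$, the upper bound follows from Proposition \ref{prop:upper}. For the lower bound, note that $e_0$ and $e_n$ are orthogonal, so the polynomial $w(z)w(-z)$ has mean zero on $S^2$. Also $\|w\|_\infty=w(1)$, by (\ref{eq:w}). From (\ref{eq:nik}) and Lemma \ref{lem:mean},
\[
w(1)\,|w(-1)|\leq(2n+1)^2\int|w(z)w(-z)|\,dx\leq4(2n+1)^2\,w(1)\,\delta(\Omega).
\]
Now apply Proposition \ref{prop:pole} and (\ref{eq:bn}).
\end{proof}

\subsection{Least negativity and least impurity}

\begin{definition}
Let $\delta_j$ be the minimum of $\delta(\psi)$ over all pure spin-$j$ states. Let $\eta_j$ be the minimum of the impurity $1-\tr\rho^2$ over all spin-$j$ states with $W_\rho\geq0$.
\end{definition}

\begin{corollary}\label{cor:order}
For every $j\geq1/2$,
\[
\tfrac14\,e^{-4j}\leq\delta_j\leq C\,j^4\,4^{-j},\qquad
\frac{e^{-4j}}{8\sqrt{2j+1}}\leq\eta_j\leq C\,j^4\,4^{-j}.
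\]
\end{corollary}

\begin{proof}
The bounds on $\delta_j$ follow from Theorems \ref{thm:spin} and \ref{thm:coherent}.

Suppose that $W_\rho\geq0$. Let $1-\epsilon$ be the largest eigenvalue of $\rho$, with unit eigenvector $\psi$, so that $1-\tr\rho^2\geq\epsilon$. We may assume $\epsilon\leq1/2$. Then $W_\rho=(1-\epsilon)W_\psi+\epsilon W_\sigma$ for some state $\sigma$, and hence $(1-\epsilon)(W_\psi)_-\leq\epsilon|W_\sigma|$. Since $\|W_\sigma\|_1\leq\|W_\sigma\|_2\leq(n+1)^{-1/2}$, we get $\delta(\psi)\leq2\epsilon\sqrt{n+1}$. With (\ref{eq:lower}), this gives the lower bound on $\eta_j$.

For the upper bound, let $E=\|w_-\|_\infty$. Mix the coherent state and the maximally mixed state with weights $1/(1+E)$ and $E/(1+E)$. The resulting state has the nonnegative symbol $(w+E)/((1+E)(n+1))$, and its impurity is at most $1-(1+E)^{-2}\leq2E$. Proposition \ref{prop:upper} completes the proof.
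\end{proof}

\section{Conclusion}

On the plane, Hudson's theorem selects a family of pure states with a probabilistic description. On the sphere, and on every homogeneous space of a compact connected group, the corresponding family is empty. The reason is global: the group always moves a state to an orthogonal one, whereas two Gaussians are never orthogonal. Theorem \ref{thm:coherent} shows how this is compatible with the planar limit, since the negativity of a coherent state disappears exponentially fast as $j\to\infty$.

We have not proved the second conjecture of \cite{DHMG}, that coherent states minimize the negativity. Our results show that the minimum decays exponentially, as their negativity does, but the rates do not match. All limit points of $-j^{-1}\log\delta_j$ lie between $\log4$ and $4$, and between $\log4$ and $\log16$ along half-integral spins. By Theorem \ref{thm:coherent}, that conjecture would imply that the limit exists and equals $\log4$.

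\appendix
\section{Appendix: further proofs}

\subsection{A proof of Proposition \ref{prop:geo}}\label{app:geo}

Let $u(g)=W_\rho(gx_0)$, and let $|u|$ attain its maximum at $g_0$. For a unit vector $Y$ in the Lie algebra, set
\[
p(t)=u(g_0e^{tY})/u(g_0).
\]
Every weight of $\pi$ has norm at most $|\lambda|$. So, by (\ref{eq:kernel}), $p$ is a finite linear combination of functions $e^{i\omega t}$, with $\omega$ real and $|\omega|\leq D:=2|\lambda|$. Moreover, $p(0)=1$ and $|p|\leq1$ on $\mathbb R$.

Bernstein's inequality \cite[Chapter 11]{Boas} states that such a function satisfies $\sup_{\mathbb R}|p'|\leq D\sup_{\mathbb R}|p|$. Hence $|p^{(k)}(0)|\leq D^k$ for all $k$, and with $y=1/(2D)$,
\[
|p(iy)|\geq1-(e^{Dy}-1)=2-\sqrt e>1/3 .
\]
The function $e^{iDt}p(t)$ is bounded and holomorphic in the upper half-plane. The logarithm of its modulus is therefore at most the Poisson integral of the boundary values, which gives
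\[
\frac1\pi\int_{\mathbb R}\big(-\log|p(t)|\big)\frac{y\,dt}{t^2+y^2}\leq\frac12+\log3<2 .
\]
Let $R$ be the diameter of $G$. The integrand is nonnegative, so
\[
\int_0^R\big(-\log|p(t)|\big)\,dt\leq4\pi D\,(R^2+y^2).
\]
Since $\lambda$ is a nonzero element of the weight lattice, $y$ is bounded in terms of $G$. Thus the right-hand side is at most a constant times $|\lambda|$, uniformly in $Y$.

Finally, the exponential map sends the closed ball of radius $R$ onto $G$, with bounded Jacobian. Integrating the nonnegative function $-\log|u/u(g_0)|$ in polar coordinates about $g_0$, we obtain
\[
\log\|u\|_\infty-\int_G\log|u|\,dg\leq C_G|\lambda| ,
\]
which is the assertion.\qed

\subsection{A proof of Proposition \ref{prop:upper}}\label{app:upper}

After enlarging $C$, we may assume that $n$ is large. All implied constants are absolute.

\subsubsection*{Reduction to a trigonometric sum}

The Mehler-Dirichlet formula reads
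\[
P_l(\cos\vartheta)=\frac2\pi\int_\vartheta^\pi\frac{\sin((l+\frac12)t)}{\sqrt{2\cos\vartheta-2\cos t}}\,dt,\qquad0<\vartheta<\pi .
\]
Its kernel is positive and sends $\sin(t/2)$ to $1$. Therefore, if
\[
S(t)=\sum_{l=0}^n(2l+1)\,b_l\,\sin\big((l+\tfrac12)t\big)
\]
satisfies $S(t)\geq-E\sin(t/2)$ on $[0,\pi]$, then $w\geq-E$. On $[0,1/n]$ every term of $S$ is nonnegative, and on $[1/n,\pi]$ we have $\sin(t/2)\geq1/(\pi n)$. So it suffices to prove that
\begin{equation}\label{eq:goal}
S(t)\geq-Cn^3\,2^{-n}\qquad\text{for }1/n\leq t\leq\pi .
\end{equation}

\subsubsection*{Analytic continuation of the characteristic numbers}

Put $M=n+1$ and $N=n+\frac32$. On the strip $|\Re\nu|<N$, define the even holomorphic function
\[
\beta(\nu)=\left(\frac{\Gamma(n+1)\,\Gamma(n+2)}{\Gamma(N+\nu)\,\Gamma(N-\nu)}\right)^{1/2},\qquad\beta(0)>0 .
\]
It has no zeros, it is positive on the real and imaginary axes, and $\beta(l+\frac12)=b_l$. Also $\beta(M)\leq b_n$, and $\beta(0)\to1$ as $n\to\infty$. With $L=\log\beta$ and $\Psi=\Gamma'/\Gamma$, we have
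\begin{equation}\label{eq:L2}
L''(\nu)=-\tfrac12\big(\Psi'(N+\nu)+\Psi'(N-\nu)\big).
\end{equation}
We need three facts on the gamma function (cf.\ \cite[Chapter 5]{DLMF}):
\begin{itemize}
\item[(i)] $|\Gamma(s+i\xi)|^2\geq\Gamma(s)^2/\cosh\pi\xi$, for real $s\geq\frac12$ and real $\xi$;
\item[(ii)] $\Psi'(\zeta)=\zeta^{-1}+O(|\zeta|^{-2})$ and $\Psi'''(\zeta)=O(|\zeta|^{-3})$, for $\Re\zeta\geq\frac12$;
\item[(iii)] $\Re\Psi'(\zeta)>0$, for $\Re\zeta\geq\frac12$.
\end{itemize}
For (iii), the reflection formula gives $\Re\Psi'(\frac12+i\xi)=\pi^2/(2\cosh^2\pi\xi)$. Since $\Psi'$ tends to zero at infinity in the half-plane, the minimum principle applies.

From (i) we get
\begin{equation}\label{eq:vert}
|\beta(s+i\xi)|\leq\beta(s)\,e^{\pi|\xi|/2},\qquad|s|\leq M .
\end{equation}
Next, let $0<H\leq\sqrt3N$ and $|s|\leq M$. For $\nu=s+iH$, one of the numbers $N\pm\nu$ has real part in $[N,2N]$. By (ii), the real part of $\Psi'$ at that number is at least $1/(5N)$. By (iii) and (\ref{eq:L2}), it follows that $\Re L''(s+iH)\leq-1/(10N)$. As $\Re L(s+iH)$ is even in $s$,
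\begin{equation}\label{eq:gauss}
|\beta(s+iH)|\leq\beta(iH)\,e^{-s^2/(20N)},\qquad|s|\leq M .
\end{equation}
Finally, (iii) and (\ref{eq:L2}) show that $\xi\mapsto\log|\beta(\pm M+i\xi)|$ is convex.

\subsubsection*{From the sum to an integral}

Let $F(\nu)=-i\nu\,\beta(\nu)\,e^{i\nu t}$. Then $S(t)$ is the sum of the values of $F$ at the points of $\mathbb Z+\frac12$ in $(-M,M)$. We compare it with the real number
\[
I(t)=\int_{-M}^MF(\nu)\,d\nu
\]
by the Abel-Plana method. The function $(1+e^{-2\pi i\nu})^{-1}$ has residue $1/(2\pi i)$ at each point of $\mathbb Z+\frac12$. So $S(t)$ is the integral of $F(\nu)/(1+e^{-2\pi i\nu})$ around the rectangle with vertices $\pm M\pm iT$, for $T\geq1$. On the lower half of the contour, write
\[
\frac1{1+e^{-2\pi i\nu}}=1-\frac1{1+e^{2\pi i\nu}} .
\]
By Cauchy's theorem, the term $1$ contributes $I(t)$. Since $M$ is an integer, what remains is $O(|F(\nu)|e^{-2\pi|\Im\nu|})$ on the whole contour. By (\ref{eq:vert}) and $0\leq t\leq\pi$, this is $O(|\nu|\,\beta(\Re\nu)\,e^{-\pi|\Im\nu|/2})$. Letting $T\to\infty$, the horizontal sides disappear and we obtain
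\begin{equation}\label{eq:plana}
S(t)=I(t)+O(n\,b_n).
\end{equation}

Now move the path in $I(t)$ to the other three sides of the rectangle with base $[-M,M]$ and height $H\in(0,\sqrt3N]$. On each vertical side, $|\beta(\pm M+i\xi)|e^{-t\xi}$ is log-convex in $\xi$, hence at most the sum of its two end values. These are bounded using $\beta(M)\leq b_n$ and (\ref{eq:gauss}). Therefore
\begin{equation}\label{eq:shift}
I(t)=\beta(iH)\,e^{-tH}\big(J+O(n^2e^{-cn})\big)+O(n^2b_n),
\end{equation}
where
\[
J=\int_{-M}^M(H-is)\,\Phi(s)\,ds,\qquad\Phi(s)=e^{ist}\,\frac{\beta(s+iH)}{\beta(iH)} .
\]
To choose $H$, consider
\[
\tau(H)=\frac d{dH}\log\beta(iH)=\sum_{k\geq0}\frac H{(N+k)^2+H^2}.
\]
Comparison with an integral gives
\begin{equation}\label{eq:tau}
\arctan\frac HN\leq\tau(H)\leq\arctan\frac HN+\frac H{N^2+H^2}.
\end{equation}

\subsubsection*{The range $\pi/3\leq t\leq\pi$}

Take $H=\sqrt3N$. Integrating the upper bound in (\ref{eq:tau}) gives
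\[
\log\beta(iH)\leq\log\beta(0)+\frac\pi3H-(N-1)\log2 ,
\]
so $\beta(iH)e^{-tH}=O(2^{-n})$. Also $J=O(n^2)$, by (\ref{eq:gauss}). Hence (\ref{eq:plana}), (\ref{eq:shift}) and (\ref{eq:bn}) give $|S(t)|=O(n^{9/4}2^{-n})$, which implies (\ref{eq:goal}) in this range.

\subsubsection*{The range $1/n\leq t\leq\pi/3$}

By (\ref{eq:tau}) and continuity, there is $H\in(0,\sqrt3N]$ with $\tau(H)=t$. Since $\tau(H)\leq2H/N$, we have $H\geq1/2$. We shall show that $J$ is positive and large. As $\Phi(-s)=\overline{\Phi(s)}$,
\[
J=\int_{-M}^M\big(H\Re\Phi(s)+s\Im\Phi(s)\big)\,ds .
\]
The argument of $\Phi$ is $\alpha(s)=st+\Im L(s+iH)$. It satisfies $\alpha(0)=0$ and $\alpha'(0)=t-\tau(H)=0$. By (\ref{eq:L2}),
\[
\alpha''(s)=-\frac12\int_{N-s}^{N+s}\Im\Psi''(r+iH)\,dr .
\]
For $r\geq N/2$, we have $\Im\Psi''(r+iH)=O(H/n^3)$, by (ii) and because $\Psi''(r)$ is real. Consequently,
\[
\alpha(s)=O(H|s|^3/n^3),\qquad|s|\leq N/2 .
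\]
In particular, $\cos\alpha(s)\geq1/2$ for $|s|\leq n^{3/5}$. Moreover, $L''(s+iH)=O(1/n)$ for $|s|\leq N/2$, so $|\Phi(s)|\geq c$ for $|s|\leq\sqrt n$. Together with (\ref{eq:gauss}), these estimates give
\[
\int_{|s|\leq n^{3/5}}H\Re\Phi\,ds\geq cH\sqrt n ,
\]
\[
\Big|\int_{|s|\leq n^{3/5}}s\Im\Phi\,ds\Big|\leq\frac{CH}{n^3}\int_{\mathbb R}s^4e^{-s^2/(20N)}\,ds\leq\frac{CH}{\sqrt n}.
\]
By (\ref{eq:gauss}) again, the rest of $J$ is $O(n^2e^{-cn^{1/5}})$. Hence $J\geq c\sqrt n$ for large $n$, and the first term in (\ref{eq:shift}) has positive real part. Thus $I(t)\geq-Cn^2b_n$, and (\ref{eq:goal}) follows from (\ref{eq:plana}) and (\ref{eq:bn}).\qed

\subsection{A proof of Proposition \ref{prop:pole}}\label{app:pole}

Let $\mu_m=m(m+1)$ and $\mu=\mu_{n+1}$. For $|s|<\mu$, define
\[
h(s)=\prod_{m>n}(1-s/\mu_m)^{-1/2}.
\]
Since $1-\mu_l/\mu_m=(m-l)(m+l+1)/(m(m+1))$, the product telescopes at $s=\mu_l$ and gives $h(\mu_l)=1/b_l$, for $0\leq l\leq n$. Furthermore,
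\[
\prod_{0\leq k\leq n,\ k\neq l}(\mu_l-\mu_k)=(-1)^{n-l}\,\frac{(n-l)!\,(n+l+1)!}{2l+1}=(-1)^{n-l}\,\frac{n!\,(n+1)!}{(2l+1)\,b_l^2}.
\]
Hence the alternating sum $w(-1)=\sum_l(-1)^l(2l+1)b_l$ is a divided difference:
\begin{equation}\label{eq:dd}
(-1)^n\,w(-1)=n!\,(n+1)!\;h[\mu_0,\dots,\mu_n].
\end{equation}

Write $h=h_1h_2$, where $h_1(s)=(1-s/\mu)^{-1/2}$. Both factors have nonnegative Taylor coefficients, so all their divided differences on $[0,\mu)$ are nonnegative. Keeping only the last term in the Leibniz rule,
\[
h[\mu_0,\dots,\mu_n]\geq h_1[\mu_0,\dots,\mu_n]\;h_2(\mu_n),\qquad h_2(\mu_n)=\frac1{b_n}\sqrt{\frac2{n+2}} .
\]
From $h_1(s)=\frac1\pi\int_\mu^\infty\sqrt{\frac\mu{r-\mu}}\,\frac{dr}{r-s}$ we get
\[
h_1[\mu_0,\dots,\mu_n]=\frac1\pi\int_\mu^\infty\sqrt{\frac\mu{r-\mu}}\;\frac{dr}{\prod_{l=0}^n(r-\mu_l)}.
\]
Now $\prod_{l=0}^n(\mu-\mu_l)=(2n+2)!$, and each of its $n+1$ factors is at least $2(n+1)$. So $\prod_l(r-\mu_l)\leq e\,(2n+2)!$ for $\mu\leq r\leq\mu+2$. Restricting the integral to this interval,
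\[
h_1[\mu_0,\dots,\mu_n]\geq\frac{2\sqrt{2\mu}}{\pi e\,(2n+2)!}.
\]
Substituting into (\ref{eq:dd}), and using $n!\,(n+1)!/(2n+2)!=b_n^2/(2n+2)$, we obtain the stated bound.\qed

\end{document}
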